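# Cantor sets that no homeomorphism can displace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krushkal constructed Cantor sets in $\mathbb R^d$, $d\ge4$, that cannot be moved off themselves by sufficiently small isotopies. We remove the smallness assumption. For $d\ge5$ we determine exactly which closed PL $d$-manifolds contain a Cantor set that meets its image under every homeomorphism. For simply connected manifolds of dimension $d\ge4$, the sphere is the only exception. In $\mathbb R^d$ we construct a closed, periodic, zero-dimensional set that meets its image under every uniformly continuous homeomorphism.

## 1. Introduction

### Previous results

In $\mathbb R^3$, any two Cantor sets can be separated by an arbitrarily small homeomorphism (Sher [Sh]). Daverman [Da] conjectured the same in all dimensions; see also Wright [W2]. Krushkal [K] disproved this. For every $d\ge4$ he constructed a *sticky* Cantor set in $\mathbb R^d$, one that cannot be moved off itself by any sufficiently small ambient isotopy. Frolkina [F1, F2] noted that small isotopies can be replaced by small homeomorphisms, and applied these sets to problems on disjoint embeddings. These results are local: a Krushkal set lies in a ball, so a large isotopy displaces it.

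The closest global result I know is due to Wright [W1]: a closed manifold of dimension at least 5, other than the sphere, contains a Cantor set that lies in no open ball. Such a set may still be displaceable, as Theorem A(2) shows for $S^1\times S^{d-1}$.

### New results

Call a Cantor set $C\subset M$ **globally sticky** if $h(C)\cap C\ne\emptyset$ for every homeomorphism $h:M\to M$. Consider the condition

$$(*)\qquad \pi_1(M)\text{ is free (possibly trivial), and }\pi_i(M)=0\text{ for }2\le i\le d-2.$$

It holds for $S^d$ and for connected sums of $S^{d-1}$-bundles over the circle.

**Theorem A.** *Let $M$ be a closed connected PL (for example, smooth) manifold of dimension $d\ge4$.*

1. *If $M$ does not satisfy $(*)$, then $M$ contains a globally sticky Cantor set.*
2. *If $M$ satisfies $(*)$ and $d\ge5$, then any Cantor set in $M$ can be moved off any Cantor set, including itself, by an ambient isotopy.*

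Part (1) applies, for example, to $\mathbb{CP}^2$, $S^2\times S^2$, $S^3\times S^3$, $\mathbb{RP}^d$, and all closed aspherical PL manifolds of dimension at least 4. A simply connected manifold satisfying $(*)$ is a homotopy sphere, so the topological Poincaré theorem gives the following.

**Corollary.** *A closed simply connected PL manifold of dimension $d\ge4$ contains a globally sticky Cantor set if and only if it is not homeomorphic to $S^d$.*

I do not settle the case where $d=4$, $\pi_2=0$ and $\pi_1$ is nontrivial and free.

For a homeomorphism $h$ of $\mathbb R^d$, put $\omega(h)=\sup\{|h(x)-h(y)|:|x-y|\le1\}$.

**Theorem B.** *For each $d\ge4$ there are a Cantor set in $\mathbb R^d/\mathbb Z^d$, with preimage $\Pi\subset\mathbb R^d$, and a constant $c$ with the following property. For every homeomorphism $h$ of $\mathbb R^d$ with $\omega(h)<\infty$, the set $h(\Pi)\cap\Pi$ meets every closed ball of radius $c(1+\omega(h))$.*

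The map $h$ need not be periodic. It can be any bi-Lipschitz homeomorphism, or any homeomorphism at finite distance from the identity.

Theorem B contains Krushkal's theorem. If $h$ moves points by at most 1, then $\omega(h)\le3$. So $h$ cannot displace a Cantor set that contains $\Pi\cap\{|x|\le4c+1\}$.

### Method and credit

Our Cantor sets contain a union $A\cup B$ of two different kinds of set.

The set $B$ is a zero-dimensional compactum with *aspherical complement*. Section 3 constructs one in every closed PL manifold. The construction is an embedded version of Gromov's hyperbolization [G], in the form given by Davis and Januszkiewicz [DJ], together with the coning trick of [DJW].

The set $A$ is made from spun Bing Cantor sets and collapsed balls. The use of spun Bing sets, the Magnus expansion and the vanishing of a second (co)homology group comes from [K]. In Section 4 we use these ideas to show that the linking class of a spun Bing set lifts to the universal cover of the complement of $B$. Sections 5 and 6 show that such lifts force $(*)$.

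## 2. Quoted results

Throughout, $d\ge4$, and "zero-dimensional" allows the empty set. We give $M$ a path metric and lift it to all covers. The closed $r$-neighbourhood of $K$ is denoted $U_r(K)$.

**(Z) Zero-dimensional sets.** Let $B$ be a closed zero-dimensional subset of a $d$-manifold $O$ without boundary. By Alexander duality, $H_j(O,O\setminus B)=0=H^j(O,O\setminus B)$ for $j<d$. A countable union of zero-dimensional compacta is zero-dimensional. Every zero-dimensional compactum in $O$ lies in a Cantor set.

**(S) Spun Bing sets** ([E, Appendix to Part II], as used in [K]). A *tube* is a copy of $S^{d-2}\times D^2$ with bicollared boundary. A tube $N$ contains a nested sequence $N=N_0\supset N_1\supset\cdots$ such that:

- $N_n$ consists of $2^n$ disjoint tubes;
- each tube of $N_n$ contains two tubes of $N_{n+1}$ as its spun Bing double;
- the diameters of the tubes of $N_n$ tend to 0.

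We write $C_N=\bigcap N_n$ for the resulting Cantor set.

The group $\pi_1(N\setminus\operatorname{int}N_1)$ is the group of a clasp of two arcs in a 3-ball. It is free on two meridians, and the meridian of $N$ is their commutator. By van Kampen's theorem, $\pi_1(N\setminus\operatorname{int}N_n)$ is free on meridians $m_1,\dots,m_k$ of the $k=2^n$ tubes. The meridian $m$ of $N$ is an iterated commutator in which each $m_i$ is used once.

**(E) Stallings engulfing** [St1; R, Ch. 4]. Let $U$ be open in a PL $d$-manifold $X$ without boundary, and let $(X,U)$ be $k$-connected, where $k\le d-3$. Then a compactly supported PL isotopy moves $U$ over any given compact polyhedron of dimension at most $k$.

**(T) Trees.** A geodesic space is quasi-isometric to a tree if there is a $\Delta$ such that any two points have a midpoint lying within $\Delta$ of every path that joins them [Ma, Theorem 4.6]. A finitely generated group quasi-isometric to a tree is virtually free (see [An]). A finitely generated, torsion-free, virtually free group is free [St2].

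The following observation lets us include balls in a zero-dimensional set.

**Lemma 1.** *Let $A_0$ be the union of a zero-dimensional compactum and finitely many disjoint PL $d$-balls in a PL $d$-manifold without boundary. There are homeomorphisms $g_n$, supported in a fixed finite union of disjoint balls, that converge uniformly to a map $q$ for which $A=q(A_0)$ is zero-dimensional. If a closed set $B$ misses $A$, then $g_n^{-1}(B)$ misses $A_0$ for large $n$.*

*Proof.* Shrink each ball radially to a point inside a slightly larger ball. The limit $q$ is an embedding off the balls. Hence $A$ is a countable union of zero-dimensional compacta. The last assertion follows from uniform convergence. ∎

## 3. Zero-dimensional sets with aspherical complement

### 3.1. Good spaces and faithful maps

In this subsection spaces are compact polyhedra, possibly disconnected. For a prime $p$, a *$p$-cover* is a finite covering of constant degree whose monodromy group over each component is a $p$-group. Pullbacks and composites of $p$-covers are $p$-covers. Every $p$-cover becomes trivial on some principal bundle whose group is a finite $p$-group.

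Call $Y$ **good** if:

- its components are aspherical, and
- for every prime $p$, every positive-degree $\mathbb F_p$-cohomology class of a $p$-cover of $Y$ dies in a further $p$-cover.

Call $f:Y_0\to Y$ **faithful** if:

- it is $\pi_1$-injective on each component, and
- for every prime $p$, each $p$-cover of $Y_0$ becomes trivial on $f^*Y'$ for some $p$-cover $Y'$ of $Y$.

Both notions are homotopy invariant and are preserved by products. Graphs are good. Composites of faithful maps are faithful. If $gf$ is faithful then so is $f$; in particular, the inclusion of a retract is faithful.

If $Y$ is good and connected, the Cartan–Leray spectral sequence gives

$$\varinjlim_P H^*(P;\mathbb F_p)\cong H^*(Y;\mathbb F_p),\tag{1}$$

where $P$ runs over the finite $p$-group quotients of $\pi_1Y$.

**Lemma 2.** *Let $Y=Y_1\cup Y_2$ and $Y_0=Y_1\cap Y_2$, and suppose that $Y_0\to Y$ is faithful. Then $Y_1\to Y$ and $Y_2\to Y$ are faithful. If $Y_0,Y_1,Y_2$ are good, so is $Y$.*

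*Proof.* The statements about $\pi_1$ and asphericity are the standard facts on graphs of spaces with injective edge groups [H, §1.B].

Let $Z$ be a $p$-cover of $Y_1$. Choose a $p$-cover $Y'$ of $Y$ such that the pullback of $Z$ to $Y'|_{Y_1}$ is trivial over $Y'|_{Y_0}$. Extend this pullback trivially over $Y'|_{Y_2}$. The result is a $p$-cover of $Y'$, and a further $p$-cover trivializes it. So $Y_1\to Y$ is faithful, and likewise $Y_2\to Y$.

Now let $\xi$ be a class of degree $j$ on a $p$-cover of $Y$. If $j=1$, it dies in a $\mathbb Z/p$-cover. If $j\ge2$, use goodness and faithfulness to pass to a $p$-cover on which $\xi$ vanishes over $Y_1$ and over $Y_2$. Then $\xi$ is the Mayer–Vietoris coboundary of a class of degree $j-1\ge1$ over $Y_0$. That class can be killed in the same way. ∎

### 3.2. Embedded hyperbolization

Let $J=[-1,1]$. A **wall** over a finite simplicial complex $K$ is a compact polyhedron $W\subset K\times(-1,1)$ with the following properties, where $W_L=W\cap(L\times J)$.

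- $(K\times J)\setminus W$ is the union of two disjoint open sets, containing $K\times\{-1\}$ and $K\times\{1\}$ respectively.
- $W$ has a PL bicollar $W\times J\to K\times(-1,1)$ under which the preimage of $L\times J$ is $W_L\times J$, for every subcomplex $L$.
- Over a neighbourhood of the vertices, $W$ equals $K\times\{0\}$.

A *folding* is a simplicial map that is injective on each simplex. Walls pull back along foldings. The barycentric subdivision of an $n$-complex folds to the simplex $\Delta^n$, by sending the barycentre of each $i$-simplex to the $i$-th vertex.

**Lemma 3.** *For every $n$ there is a wall $W^n$ over $\Delta^n$ such that, for every subcomplex $L$, the space $W^n_L$ is good and $W^n_L\to W^n$ is faithful.*

*Proof.* Let $W^0$ be a point, and suppose that $W^n$ has been constructed.

Consider its pullback $W$ along any folding $K\to\Delta^n$. For a simplex $\sigma$ of $K$, the composite $W_{\partial\sigma}\to W\to W^n$ is faithful. Adding simplices one at a time and applying Lemma 2, we find that $W_L$ is good and $W_L\to W_{L'}$ is faithful for all subcomplexes $L\subset L'$ of $K$.

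Apply this to the barycentric subdivision $\Sigma$ of $\partial\Delta^{n+1}$. Interchanging two vertices of $\Delta^{n+1}$ gives a reflection of $\Sigma$ that preserves the folding. So $\Sigma$ is the double of a subcomplex $D$, an $n$-ball, along $E=\partial D$. Correspondingly, $W_\Sigma$ is the double of $W_D$ along $W_E$.

*Construction.* Let $Q$ be a 2-disc with a point $*\in\partial Q$. Cut the sphere $\partial(D\times Q)$ open along the flat $n$-ball $D\times\{*\}$. The result is a PL $(n+1)$-ball

$$\Omega=(D\times[0,1])\cup(E\times Q),$$

where $E\times[0,1]$ is attached to $E\times\partial Q$ by the loop that runs once around $\partial Q$ from $*$. Its boundary is $D\cup_ED=\Sigma$. Extend this identification to a PL homeomorphism $\Omega\cong\Delta^{n+1}$.

Pulling back $W_D$ along the projection $\Omega\to D$ gives the wall $(W_D\times[0,1])\cup(W_E\times Q)$ over $\Delta^{n+1}$. The part $W_E\times Q$ has the bicollar $W_E\times Q\times J$. Let $T\subset Q\times(-1,1)$ be the punctured torus obtained from $Q\times\{0\}$ by adding a small standard handle. Inside the bicollar, replace $W_E\times Q$ by $W_E\times T$.

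The surface $T$ is bicollared, separates the top of $Q\times J$ from the bottom, and equals $Q\times\{0\}$ near $\partial Q$. So the result is again a wall:

$$W^{n+1}=G\cup_{W_E\times\partial T}(W_E\times T).$$

Here $G$ is $W_D\times[0,1]$ with $W_E\times\{0\}$ and $W_E\times\{1\}$ identified. The part of $W^{n+1}$ over $\partial\Delta^{n+1}$ is $W_\Sigma$. It remains to show that $W^{n+1}$ is good and that $W_\Sigma\to W^{n+1}$ is faithful.

*Goodness.* The space $G$ deformation retracts to $W_D\cup_{W_E}(W_E\times\partial T)$, which retracts onto $W_D$. Since $W_E\to W_D$ is faithful, Lemma 2 shows that $G$ is good.

The inclusion $\partial T\to T$ is faithful, because the commutator of the generators has order $p^j$ in the Heisenberg group over $\mathbb Z/p^j$. The natural map $W^{n+1}\to W_D\times T$ is therefore faithful on $W_E\times\partial T$. By Lemma 2, $W^{n+1}$ is good and $G\to W^{n+1}$ is faithful.

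*Faithfulness of $W_\Sigma\to G$.* The $p$-fold cyclic cover of $G$ consists of $p$ copies of $W_D\times[0,1]$, glued cyclically along copies of $W_E$. The space $W_\Sigma$ lifts to the union of the top of one copy and the bottom of the next. This lift is a retract of the cover: project the first copy to that top, and all other copies to that bottom. Since this holds for every $p$, the map $W_\Sigma\to G$ is faithful. ∎

### 3.3. Barriers

Let $X$ be a connected cover of $M$. A closed zero-dimensional set $B\subset X$ is an **$r$-barrier** if there is a family $\mathcal Y$ of compact triangulable subsets of $V=X\setminus B$ such that:

- **(B1)** the members of $\mathcal Y$ are good, and inclusions between them are faithful;
- **(B2)** each compact $H\subset V$ satisfies $H\subset Y\subset U_r(H)$ for some $Y\in\mathcal Y$.

A *barrier* is an $r$-barrier for some finite $r$. For a barrier, $V$ is connected by (Z). It is aspherical by (B1) and (B2), and each inclusion $Y\to V$ is $\pi_1$-injective.

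**Proposition 4.** *There is a zero-dimensional compactum $B_M\subset M$ whose preimage in every connected cover of $M$ is a $1$-barrier.*

*Proof.* Embed $M$ piecewise linearly in a Euclidean space with coordinates $x_i$. Enumerate the triples $(i,a,b)$ with $a<b$ rational. We construct compact PL $d$-dimensional submanifolds $\emptyset=Z_0\subset Z_1\subset\cdots$ of $M$.

*Construction.* Let $(i,a,b)$ be the $j$-th triple. For generic $t\in(a,b)$, the set
$$F=\overline{M\setminus Z_{j-1}}\cap\{x_i=t\}$$
is a compact PL $(d-1)$-manifold, possibly empty. For small $\delta$, the slab $\{|x_i-t|\le\delta\}$ in $\overline{M\setminus Z_{j-1}}$ is a product $F\times J$ that meets $Z_{j-1}$ in $\partial F\times J$.

Triangulate $F$ finely, and let $K$ be the barycentric subdivision of $F\cup\operatorname{cone}(\partial F)$. Pull $W^{d-1}$ back to a wall $W$ over $K$. Remove from $K$ a small open conical neighbourhood of the apex, inside the region where $W$ equals $K\times\{0\}$. What remains of $K$ is $F$ with an external collar, which we identify with $F$ by using a thin internal collar. What remains of $W$ is a polyhedron $F'\subset F\times J$.

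Let $Z_j$ be a regular neighbourhood of $Z_{j-1}\cup F'$, and put $B_M=M\setminus\bigcup Z_j$. Since $Z_{j-1}\subset\operatorname{int}Z_j$, the set $B_M$ is compact. By the separation property of walls, no connected subset of $B_M$ meets both $\{x_i\le a\}$ and $\{x_i\ge b\}$. Thus $B_M$ is totally disconnected, hence zero-dimensional.

*Cells.* We pass from $Z_{j-1}$ to $Z_j$ by adding two batches of compact polyhedra, which we call cells. Each batch is indexed by simplices $\sigma$ and is added in order of increasing $\dim\sigma$. For a cell $c$, let $\partial c$ be its intersection with the union of the earlier cells. We claim:

$$c\text{ and }\partial c\text{ are good, and }\partial c\text{ includes faithfully in the union of the cells up to }c.\tag{2}$$

The first batch consists of the parts of $F'$ over the simplices $\sigma$ of $K$ other than the apex. Collapsing $Z_{j-1}$ to the apex and stretching radially gives a map $Z_{j-1}\cup F'\to W$. On a cell, this map collapses at most one simplex, which lies in $\partial c$. So it gives homotopy equivalences $c\to W_\sigma$ and $\partial c\to W_{\partial\sigma}$. Composing with the folding $W\to W^{d-1}$ proves (2).

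For the second batch, choose a fine triangulation of $M$ in which $L=Z_{j-1}\cup F'$ is a full subcomplex. Take $Z_j$ to be the derived neighbourhood of $L$. The cells are the sets $c=\sigma\cap Z_j$, where $\sigma$ meets $L$ but is not contained in it. Both $c$ and $\partial c=\partial\sigma\cap Z_j$ deformation retract to the simplex $\sigma\cap L$, so (2) holds.

Make the choices so fine that the cells of step $j$ have diameter less than $2^{-j-1}$, and lift homeomorphically to every cover with the same bound.

*The family $\mathcal Y$.* Let $X$ be a cover. Order the lifted cells by the order of their images, breaking ties arbitrarily. Let $\mathcal Y$ consist of those finite unions $Y$ of lifted cells that contain $c$ whenever they meet $c\setminus\partial c$.

Build a given $Y\in\mathcal Y$ one cell at a time, in order. Projecting to $M$ and using (2), we see that Lemma 2 applies at each step. Hence $Y$ is good and each initial union includes faithfully in $Y$. In particular, $\partial c\to Y$ is faithful for every cell $c$ of $Y$.

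If $Y\subsetneq Y'$ are in $\mathcal Y$, let $c$ be the first cell of $Y'$ not in $Y$. Then $Y\cap c=\partial c$ and $Y\cup c\in\mathcal Y$. So $\partial c\to Y\cup c$ is faithful, and by Lemma 2 so is $Y\to Y\cup c$. Repeating this proves (B1).

A compact $H\subset V$ projects into some $Z_j$. Go through the batches in reverse order, starting from step $j$. At each batch, add the finitely many lifted cells $c$ for which $c\setminus\partial c$ meets the set built so far, which initially is $H$. The result belongs to $\mathcal Y$ and lies within $\sum_{j\ge1}2\cdot2^{-j-1}=1$ of $H$. This proves (B2). ∎

A homeomorphism $h$ of $M$ lifts to a uniformly continuous homeomorphism $h^*X\to X$ of covers. This lift carries sets of diameter at most 1 to sets of uniformly bounded diameter. Therefore:

$$\text{the preimage of }h(B_M)\text{ in any connected cover of }M\text{ is a barrier.}\tag{3}$$

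## 4. Lifting linking classes

Let $B\subset X$ be a barrier. Put $V=X\setminus B$, and let $\widetilde V$ be its universal cover, which is contractible. Let $\mathcal R$ be the local system on $V$ whose stalk is the free abelian group on the fibre of $\widetilde V\to V$. Let $\varepsilon:\mathcal R\to\mathbb Z$ be the augmentation.

**Lemma 5.** *Let $N\subset X$ be a tube with $C_N\cap B=\emptyset$. Then there is a class $\tilde x\in H^1(V\setminus N;\mathcal R)$ such that $\varepsilon\tilde x$ is the restriction of a class $x\in H^1(X\setminus N;\mathbb Z)$ with value $1$ on the meridian of $N$.*

The set $B$ is allowed to meet $N$.

*Proof.* Choose $n\ge1$ with $N_n\subset V$. Put $X_n=X\setminus\operatorname{int}N_n$ and $V_n=X_n\setminus B$, and choose a base point $*\in\partial N\setminus B$.

Poincaré duality gives
$$H^2_c(V;\mathcal R)=H^2_c(\widetilde V;\mathbb Z)\cong H_{d-2}(\widetilde V)=0.$$
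The system $\mathcal R$ is constant on each tube of $N_n$, and $H^3_c(S^{d-2}\times\mathbb R^2)=0$ because $d\ge4$. Consider the exact sequence

$$H^1_c(V_n;\mathcal R)\to H^2_c(\operatorname{int}N_n;\mathcal R)\to H^2_c(V;\mathcal R)\to H^2_c(V_n;\mathcal R)\to H^3_c(\operatorname{int}N_n;\mathcal R).$$

It yields two facts.

- **(a)** A class in $H^1_c(V_n;\mathcal R)$ can take arbitrarily prescribed values on the meridians of the $k=2^n$ tubes.
- **(b)** $H^2_c(V_n;\mathcal R)=0$.

Call a local system $L$ on $X_n$ *unipotent* if it has a finite filtration whose quotients are the constant system $\mathbb Z$. By induction on the filtration, (b) gives $H^2_c(V_n,*;L\otimes\mathcal R)=0$. In the same way, (Z) gives $H^1(X_n,*;L)\cong H^1(V_n,*;L)$.

Elements of $H^1(X_n,*;L)$ are crossed homomorphisms from $\pi_1X_n$ to the stalk $L_*$. So we have a map, natural in $L$,

$$H^1_c(V_n,*;L\otimes\mathcal R)\xrightarrow{\ \varepsilon\ }H^1(V_n,*;L)\cong H^1(X_n,*;L)\longrightarrow (L_*)^k,\tag{4}$$

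where the last arrow evaluates on $m_1,\dots,m_k$. By (a), the map (4) is onto for $L=\mathbb Z$. By the vanishing of $H^2_c$, a surjection of unipotent systems with unipotent kernel induces a surjection on the source of (4). Induction on the filtration now shows that (4) is onto for every unipotent $L$.

Let $\Phi=\pi_1(N\setminus\operatorname{int}N_n)$, the free group on $m_1,\dots,m_k$. Let $I\subset\mathbb Z\Phi$ be its augmentation ideal, and put $L_*=I/I^{k+1}$. By the Magnus expansion, $L_*$ is free abelian on the monomials of degrees $1,\dots,k$ in the elements $m_i-1$.

Since $m$ is an iterated commutator that uses each generator once, $m-1$ lies in $I^k$ and has some monomial with coefficient $\pm1$. Hence $m$ acts trivially on $L_*$, and there is an additive map $\phi:L_*\to\mathbb Z$ with $\phi(m-1)=1$.

The group $\pi_1(\partial N)$ is generated by $m$. So the $\Phi$-module $L_*$ defines a unipotent system $L$ on $X_n$ that is constant outside $\operatorname{int}N$. Choose a class $a$ that (4) sends to $(m_1-1,\dots,m_k-1)$. Its crossed homomorphism on $\Phi$ is $g\mapsto g-1$, which takes the value $m-1$ on $m$. Restrict $a$ to $V\setminus N$, where $L$ is constant, and apply $\phi\otimes1$. The result is $\tilde x$. ∎

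## 5. Higher homotopy groups

**Proposition 6.** *Suppose that $\pi_i(M)\ne0$ for some $2\le i\le d-2$, and let $X$ be the universal cover of $M$. There are a PL $d$-ball $b$ and a tube $N$ in $X$ such that $b\cup C_N$ meets every barrier in $X$.*

*Proof.* Take $i$ minimal. Then $X$ is $(i-1)$-connected, and by the Hurewicz theorem it has a simplicial $i$-cycle that is not a boundary. By (E), the $(i-1)$-skeleton of this cycle lies in the interior of a PL ball $b$. Since $H_i(X)\cong H_i(X,b)$, some simplex $\sigma$ of the cycle has $[\sigma]\ne0$ in $H_i(X,b)$.

Choose a $(d-1)$-simplex $\tau$ with $\sigma\subset\partial\tau$. The sphere $\partial\tau$ is unknotted, so it has a product neighbourhood $\partial\tau\times\mathbb R^2$. Scale this so that $\partial\sigma\times2D^2\subset b$, and put $N=\partial\tau\times D^2$.

Suppose that a barrier $B$ misses $b\cup C_N$, and take $x,\tilde x$ from Lemma 5. The $(i+1)$-chain $\sigma\times\partial(2D^2)$ lies in $X\setminus N$, and its boundary lies in $b\setminus N\subset V$. Since $i+1<d$, (Z) shows that it is homologous in $X\setminus N$, keeping the boundary fixed, to a chain $\xi$ in $V\setminus N$.

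The cap product $\tilde x\cap\xi$ defines a class in $H_i(V,b;\mathcal R)$. Its augmentation maps to $x\cap\xi=\pm[\sigma]\ne0$ in $H_i(X,b)$. But $H_i(V,b;\mathcal R)$ is the homology of the contractible space $\widetilde V$ relative to a disjoint union of balls. It vanishes because $i\ge2$, a contradiction. ∎

## 6. The fundamental group

A single sphere no longer suffices here. We attach a spun Bing set to the boundary of every $(d-1)$-simplex, and use auxiliary spheres to make the resulting lifts agree along edges.

### 6.1. The configuration

Fix a combinatorial triangulation of $M$. For a vertex $v$, let $b_v$ be the ball on which the barycentric coordinate of $v$ is at least $2/3$. These balls are disjoint. For an edge $e=[v,w]$, let $O_e$ be the union of the open stars of $v$ and $w$. It is contractible.

In the open star of $e$, choose a PL cylinder $\mathbb R\times D^{d-1}$ along $e$. We require that each simplex meets it in a set of the form $\mathbb R\times(\text{subpolyhedron})$, and that $\{0\}\times D^{d-1}\subset b_v$ and $\{1\}\times D^{d-1}\subset b_w$. We call the subpolyhedron the *trace* of the simplex.

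For each $(d-2)$-simplex $\varphi\supset e$, choose the following in the interior of $D^{d-1}$:

- a small meridian circle $\mu$ of the trace of $\varphi$;
- a flat $(d-2)$-ball $\Delta$ with $\mu\subset\partial\Delta$, namely a meridian disc times $D^{d-4}$;
- a torus $T=\mu\times\nu$, where $\nu$ is a very small meridian of $\partial\Delta$, disjoint from $\partial\Delta$ and from the trace of the $(d-2)$-skeleton.

Put $S_{e,\varphi}=\partial([-1,2]\times\Delta)$. This is an unknotted $(d-2)$-sphere. We will use the two tori $T_v=\{0\}\times T\subset b_v$ and $T_w=\{1\}\times T\subset b_w$.

For each $(d-1)$-simplex $\tau$, choose coherently oriented meridians $m_{\tau,v}\subset b_v$ of $\partial\tau$, one for each vertex $v$ of $\tau$. By Alexander duality, $m_{\tau,v}$ generates $H_1(b_v\setminus\partial\tau)\cong\mathbb Z$, and $\nu$ generates $H_1(D^{d-1}\setminus\partial\Delta)\cong\mathbb Z$. So for $e\subset\varphi\subset\tau$ we have the following homologies at $v$, and likewise at $w$.

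- In $b_v\setminus\partial\tau$, the circle $\{0\}\times\mu$ and the first circle of $T_v$ are homologous to $\pm m_{\tau,v}$. The second circle of $T_v$ is null-homologous.
- In $b_v\setminus S_{e,\varphi}$, the first circle of $T_v$ is homologous to a multiple of the second.

Fix chains that realize these finitely many homologies. Then choose tubes $N_\tau$ about $\partial\tau$ and $N_{e,\varphi}$ about $S_{e,\varphi}$. Take each tube so thin that it misses all the chosen chains, and all the sets $[0,1]\times\mu$ and $[0,1]\times T$, that its core misses. Define

$$A_0=\bigcup_v b_v\ \cup\ \bigcup_\tau C_{N_\tau}\ \cup\ \bigcup_{e\subset\varphi}C_{N_{e,\varphi}}\ \subset M.$$

All these data lift to any cover $X$. For a finite connected 2-dimensional subcomplex $K\subset X$, let $A_0(K)$ be the union of the lifted balls at the vertices of $K$ and the lifted Cantor sets indexed by $\tau\supset e$ and by $(e,\varphi)$, for edges $e$ of $K$. There is a constant $c_0$, independent of $K$, such that $A_0(K)\subset U_{c_0}(K)$ and every $O_e$ has diameter at most $c_0$.

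### 6.2. Parallel transport

Let $\widehat Y\to Y$ be a principal bundle whose group $P$ is a finite $p$-group. Let $\Lambda$ be the local system on $Y$ whose stalk is the $\mathbb F_p$-vector space on the fibre. Its stalks are free right $\mathbb F_p[P]$-modules of rank one. Since $\mathbb F_p[P]$ is a local ring, every element of augmentation 1 generates its stalk.

**Lemma 7.** *Let $B\subset X$ be a barrier that misses $A_0(K)$. There are compact sets $H_e\subset O_e\setminus B$, one for each edge of $K$, and a compact set $H\subset V$ containing them, with the following property.*

*Let $H\subset Y\in\mathcal Y$, and let $\widehat Y$, $P$, $\Lambda$ be as above. For each edge $e=[v,w]$ of $K$ there are elements $\lambda_{e,v}\in\Lambda_v$ and $\lambda_{e,w}\in\Lambda_w$ of augmentation $1$, and a chain $\hat e\in C_1(H_e;\Lambda)$, such that:*

1. *$\partial\hat e=\lambda_{e,w}\,w-\lambda_{e,v}\,v$;*
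2. *the $\mathbb F_p[P]$-linear isomorphisms $\rho_e:\Lambda_v\to\Lambda_w$ given by $\lambda_{e,v}\mapsto\lambda_{e,w}$ compose to the identity around every triangle of $K$.*

*Proof.* Lemma 5 gives classes $x_\tau,\tilde x_\tau$ for each $N_\tau$ involved in $A_0(K)$. It also gives classes for each $N_{e,\varphi}$, which we denote $x',\tilde x'$. Orient $\nu$ so that $x'(\nu)=1$.

For each edge $e$ of $K$ and each $e\subset\varphi\subset\tau$, use (Z) to replace $[0,1]\times\mu$ and $[0,1]\times T$ by chains that have the same boundaries and avoid $B$. We obtain:

- a 2-chain $\xi$ in $O_e\setminus(N_\tau\cup B)$ with $\partial\xi=\{1\}\times\mu-\{0\}\times\mu$;
- a 3-chain $\eta$ in $V\setminus(N_\tau\cup N_{e,\varphi})$ with $\partial\eta=T_w-T_v$.

The second step uses $3<d$. Let $H_e$ be the union of $b_v$, $b_w$ and the supports of the chains $\xi$ for $e$. Let $H$ be the union of all the $H_e$ and the supports of all the chains $\eta$.

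Now let $Y$ and $\widehat Y$ be given. Since $Y\to V$ is $\pi_1$-injective, the components of $\widetilde V|_Y$ are simply connected. So $\widetilde V|_Y$ maps to $\widehat Y$ over $Y$. This gives a map $\mathcal R|_Y\to\Lambda$ compatible with the augmentations. We use it to give the classes $\tilde x_\tau$ and $\tilde x'$ coefficients in $\Lambda$.

The system $\Lambda$ is constant on $b_v$. Put
$$\lambda_{\tau,v}=\tilde x_\tau(m_{\tau,v}),\qquad \lambda'_v=\tilde x'(\{0\}\times\nu),\qquad\lambda'_w=\tilde x'(\{1\}\times\nu).$$
These elements have augmentation 1. The homologies fixed in §6.1 give
$$\tilde x_\tau|_{T_v}=x_\tau|_{T_v}\otimes\lambda_{\tau,v},\qquad \tilde x'|_{T_v}=x'|_{T_v}\otimes\lambda'_v,$$
and likewise at $w$. They also give $(x'\cup x_\tau)[T_v]=\pm1$. This number equals $(x'\cup x_\tau)[T_w]$, since the two tori cobound $\eta$.

Define a pairing from $\Lambda\otimes\Lambda$ to the constant system $\mathbb F_p[P]$ by $\langle y,yg\rangle=g$, for $y\in\widehat Y$ and $g\in P$. Form $\tilde x'\cup\tilde x_\tau$ with this pairing and evaluate it on $\partial\eta$. We get

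$$\langle\lambda'_v,\lambda_{\tau,v}\rangle=\langle\lambda'_w,\lambda_{\tau,w}\rangle.\tag{5}$$

The maps $\langle\lambda'_v,\cdot\rangle$ and $\langle\lambda'_w,\cdot\rangle$ are isomorphisms of right $\mathbb F_p[P]$-modules, and they do not depend on $\tau$. By (5), the isomorphism $\lambda_{\tau,v}\mapsto\lambda_{\tau,w}$ is therefore the same for all $\tau\supset\varphi$.

The link of $e$ is a $(d-2)$-sphere. So any two $(d-1)$-simplices containing $e$ are joined by a sequence of such simplices in which consecutive terms share a $(d-2)$-face containing $e$. Hence the isomorphism $\lambda_{\tau,v}\mapsto\lambda_{\tau,w}$ depends only on $e$. Call it $\rho_e$. Every triangle lies in a single $\tau$, which proves (2).

For (1), choose any $e\subset\varphi\subset\tau$, and put $\lambda_{e,v}=\lambda_{\tau,v}$ and $\lambda_{e,w}=\lambda_{\tau,w}$. Cap $\xi$ with a cocycle representing $\tilde x_\tau$. Up to sign, the boundary of the resulting 1-chain is homologous in $b_v\cup b_w$ to $\lambda_{e,w}w-\lambda_{e,v}v$. Correcting the sign and adding chains in the two balls gives $\hat e$. ∎

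For the reversed edge we use $-\hat e$ and $\rho_e^{-1}$. By (2), the composite of the maps $\rho_e$ along an edge loop depends only on the homotopy class of the loop in $K$.

### 6.3. Two consequences

**Proposition 8.** *Let $B\subset X$ be an $r$-barrier that misses $A_0(K)$. Let $\gamma$ be an edge loop that is null-homotopic in $K$. Then $\gamma$ is null-homologous mod $2$ in $U=U_{r+c_0}(\gamma)$.*

*Proof.* Let $\theta\in H^1(U;\mathbb F_2)$, and write $\gamma=e_1\cdots e_l$. By (B2), choose $Y_0,Y\in\mathcal Y$ with
$$\bigcup_jH_{e_j}\subset Y_0\subset U,\qquad Y_0\cup H\subset Y.$$
By (B1), there is a principal bundle $\widehat Y\to Y$, with group a finite 2-group $P$, such that $\theta$ pulls back to zero on $\widehat Y|_{Y_0}$.

Apply Lemma 7. Put $a_1=1$, and choose successively $a_2,\dots,a_l\in\mathbb F_2[P]$ so that the terminal boundary term of $\hat e_ja_j$ cancels the initial boundary term of $\hat e_{j+1}a_{j+1}$. All the $a_j$ have augmentation 1. The composite of the $\rho_e$ along $\gamma$ is the identity, so the two remaining boundary terms cancel as well.

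Thus $\sum\hat e_ja_j$ is a mod 2 cycle in $\widehat Y|_{Y_0}$. So $\theta$ vanishes on its projection $\sum\varepsilon(\hat e_j)$. Each $\varepsilon(\hat e_j)-e_j$ is a cycle in the contractible set $O_{e_j}\subset U$. Hence $\theta(\gamma)=0$. ∎

**Proposition 9.** *If $A_0\cap h(B_M)=\emptyset$ for some homeomorphism $h$ of $M$, then $\pi_1M$ is free.*

*Proof.* By (T), it suffices to show that $\pi_1M$ is virtually free and torsion-free.

*The group is virtually free.* Let $X$ be the universal cover. By (3), Proposition 8 and simplicial approximation, there is an $s$ such that every loop in $X$ is null-homologous mod 2 in its $s$-neighbourhood.

Suppose that $\pi_1M$ is not virtually free. By (T), there are a geodesic $\alpha$ from a point $y$ to a point $y'$, with midpoint $o$, and a path $\beta$ from $y$ to $y'$ that stays at distance at least $4s+10$ from $o$. Define $f:U_s(\alpha\cup\beta)\to\mathbb R/\mathbb Z$ by
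$$f(z)=\min\{1,\max\{0,\operatorname{dist}(y,z)-\operatorname{dist}(y,o)\}\}\quad\text{if }\operatorname{dist}(z,o)\le2s+5,$$
and by $f(z)=0$ otherwise.

A point $z$ of the domain with $\operatorname{dist}(z,o)=2s+5$ is within $s$ of $\alpha$. It therefore satisfies $|\operatorname{dist}(y,z)-\operatorname{dist}(y,o)|\ge5$. So $f$ is continuous. It has degree one on the loop $\alpha\beta^{-1}$, a contradiction.

*The group is torsion-free.* Otherwise $M$ has a cover $X$ with $\pi_1X=\mathbb Z/p$ for some prime $p$. Choose an edge loop $\gamma$ that generates this group, and a finite 2-complex $K$ in which $\gamma^p$ is null-homotopic. By (3), Lemma 7 applies to the preimage of $h(B_M)$. Since $V$ is connected, we can choose $Y\in\mathcal Y$ with a component $Y'$ that contains $H$.

We have $H^{2d}(Y';\mathbb F_p)=0$. So by (1), the map $\pi_1Y'\to\mathbb Z/p$ factors through a finite $p$-group quotient $P$ for which the induced map $\kappa:P\to\mathbb Z/p$ kills $H^{2d}(\mathbb Z/p;\mathbb F_p)\cong\mathbb F_p$. Let $\widehat Y$ be the corresponding $P$-bundle over $Y'$, extended trivially over the other components of $Y$.

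Identify the stalk of $\Lambda$ at the base point of $\gamma$ with $\mathbb F_p[P]$, by choosing a point of the fibre. The composite of the $\rho_e$ along $\gamma$ is then left multiplication by a unit $u$, and $u^p=1$.

The map $\kappa$ induces a map $\Lambda\to\Lambda_0$ over $Y'$, where $\Lambda_0$ is the local system given by the universal cover of $X$. The system $\Lambda_0$ is defined on all of $X$ and is constant on each $O_e$. By Lemma 7(1), the images of $\lambda_{e,v}$ and $\lambda_{e,w}$ in $\Lambda_0$ correspond under ordinary parallel transport along $e$. So $\rho_e$ covers that transport, and $\kappa(u)$ is a generator of the group $\mathbb Z/p\subset\mathbb F_p[\mathbb Z/p]$.

Sending this generator to $u$ defines a section of $\kappa:\mathbb F_p[P]\to\mathbb F_p[\mathbb Z/p]$ as a map of augmented algebras. Group cohomology is $\operatorname{Ext}(\mathbb F_p,\mathbb F_p)$ over the group algebra, so it is functorial for such maps. Hence $\kappa^*$ is injective, which contradicts the choice of $P$. ∎

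## 7. Proofs of the theorems

**Proof of Theorem A(1).** It suffices to find a zero-dimensional compactum $A\subset M$ that meets $h(B_M)$ for every homeomorphism $h$. Any Cantor set containing $A\cup B_M$ is then globally sticky.

Suppose first that $\pi_1M$ is not free. Apply Lemma 1 to the set $A_0$ of §6.1, and let $A=q(A_0)$. If $A$ missed $h(B_M)$, then $A_0$ would miss $g_n^{-1}h(B_M)$ for large $n$. This contradicts Proposition 9.

Suppose next that $\pi_i(M)\ne0$ for some $2\le i\le d-2$. Apply Lemma 1 in the universal cover to the set $b\cup C_N$ of Proposition 6. Let $A$ be the projection of $q(b\cup C_N)$ to $M$. It is a finite union of zero-dimensional compacta, because the projection is a local homeomorphism.

If $A$ missed $h(B_M)$, then the preimage $B$ of $h(B_M)$ would miss $q(b\cup C_N)$. So $g_n^{-1}(B)$ would miss $b\cup C_N$ for large $n$. But $B$ is a barrier by (3), and so is $g_n^{-1}(B)$, since $g_n$ has compact support. This contradicts Proposition 6. ∎

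**Proof of Theorem A(2).** We follow Stallings's engulfing proof of the high-dimensional Poincaré conjecture. Let $C_1,C_2\subset M$ be Cantor sets, possibly equal.

A Cantor set is nowhere dense and separates no connected open set, so loops can be homotoped off it. Thus for $j=1,2$ there is a PL wedge of circles in $M\setminus C_j$ whose inclusion in $M$ induces an isomorphism on $\pi_1$. Let $U_j\subset M\setminus C_j$ be an open regular neighbourhood of this wedge. By $(*)$, the pair $(M,U_j)$ is $(d-2)$-connected.

By (E), we can isotope $U_1$ over the $(d-3)$-skeleton of a triangulation. Since $2\le d-3$, we can also isotope $U_2$ over the dual 2-skeleton. Stretch the first set along the join lines between the two skeleta. This gives homeomorphisms $h_1,h_2$, isotopic to the identity, with $h_1(U_1)\cup h_2(U_2)=M$. Therefore $h_2^{-1}h_1(C_1)\cap C_2=\emptyset$. ∎

**Proof of Theorem B.** Let $M$ be the flat torus $\mathbb R^d/\mathbb Z^d$. Take $A_0$ from §6.1, and $g_n$, $q$ and $A=q(A_0)$ from Lemma 1. Let $\Pi$ be the preimage of a Cantor set containing $A\cup B_M$. Let $B\subset\Pi$ be the preimage of $B_M$, which is a 1-barrier. The maps $g_n$ and $q$ lift to maps of $\mathbb R^d$, denoted by the same letters, that move points by at most a constant $c_1$.

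Let $\omega(h)<\infty$. Then $h(B)$ is an $\omega(h)$-barrier. So each $g_n^{-1}h(B)$ is an $r$-barrier, where $r=\omega(h)+2c_1$.

Given $z\in\mathbb R^d$, take a round circle of radius $s=r+2c_0+1$ centred at $z$. Let $\gamma$ be a simplicial approximation to it. Then $U_{r+c_0}(\gamma)$ misses the $(d-2)$-plane through $z$ orthogonal to the circle, and $\gamma$ links this plane once. So $\gamma$ is not null-homologous mod 2 in $U_{r+c_0}(\gamma)$. It is null-homotopic in a finite 2-complex $K\subset U_{s+c_0}(z)$.

By Proposition 8, $g_n(A_0(K))$ meets $h(B)$ for every $n$. Passing to the limit, $q(A_0(K))$ meets $h(B)$. Since $q(A_0(K))\subset\Pi$, this gives a point of $\Pi\cap h(\Pi)$ whose distance from $z$ is at most
$$s+2c_0+c_1=\omega(h)+4c_0+3c_1+1.$$
So the theorem holds with $c=4c_0+3c_1+1$. ∎

## References

- [An] Y. Antolín, *On Cayley graphs of virtually free groups*, Groups Complex. Cryptol. 3 (2011), 301–327.
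- [Da] R. J. Daverman, *On the absence of tame disks in certain wild cells*, Lecture Notes in Math. 438, Springer, 1975, 142–155.
- [DJ] M. W. Davis and T. Januszkiewicz, *Hyperbolization of polyhedra*, J. Differential Geom. 34 (1991), 347–388.
- [DJW] M. W. Davis, T. Januszkiewicz and S. Weinberger, *Relative hyperbolization and aspherical bordisms*, J. Differential Geom. 58 (2001), 535–541.
- [E] R. D. Edwards, *Suspensions of homology spheres*, arXiv:math/0610573.
- [F1] O. Frolkina, *On a question of B. J. Baker and M. Laidacker concerning disjoint compacta in $\mathbb R^N$*, arXiv:2203.03267.
- [F2] O. Frolkina, *An answer to a question of J. W. Cannon and S. G. Wayment*, arXiv:2204.02457.
- [G] M. Gromov, *Hyperbolic groups*, in Essays in Group Theory, Springer, 1987, 75–263.
- [H] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.
- [K] V. Krushkal, *Sticky Cantor sets in $\mathbb R^d$*, arXiv:1602.01035.
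- [Ma] J. F. Manning, *Geometry of pseudocharacters*, Geom. Topol. 9 (2005), 1147–1185.
- [R] T. B. Rushing, *Topological Embeddings*, Academic Press, 1973.
- [Sh] R. B. Sher, *Families of arcs in $E^3$*, Trans. Amer. Math. Soc. 143 (1969), 109–116.
- [St1] J. Stallings, *The piecewise-linear structure of Euclidean space*, Proc. Cambridge Philos. Soc. 58 (1962), 481–488.
- [St2] J. Stallings, *On torsion-free groups with infinitely many ends*, Ann. of Math. 88 (1968), 312–334.
- [W1] D. G. Wright, *Cantor sets and homotopy connectedness of manifolds*, Proc. Amer. Math. Soc. 50 (1975), 463–470.
- [W2] D. G. Wright, *Pushing a Cantor set off itself*, Houston J. Math. 2 (1976), 439–447.
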